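# Exclusion statistics in a two-dimensional trapped Bose gas at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haldane's exclusion rule $d=d_{\rm Bose}-gN$ has been derived for the two-dimensional Bose gas in a mean field approximation, well above the transition temperature. We prove it for the exact many-body system, with $d$ given by a smoothly cut off integral of the one-particle spectral function. The result holds for any short range repulsion, including hard discs, in a slowly varying trap of any size, and uniformly in temperature down to $T=0$. The corrections are of second order in $g$, apart from terms due to the range of the force and the gradient of the trap. The exclusion parameter is the same in the superfluid as in the normal gas, although the parameter deduced from the equation of state drops by a factor of two.

## I. Introduction

Atomic gases confined to a plane offer a simple setting in which interactions can imitate unusual quantum statistics. The relevant notion is Haldane's fractional exclusion statistics (FES) [1], in which each particle reduces the number $d$ of available one-particle states by a fixed amount $g$.

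Bhaduri and collaborators [2] noticed that a planar gas with short range repulsion has the Thomas–Fermi energy of an ideal FES gas. Hansson, Leinaas and Viefers [3,4] then derived the counting rule $d=d_{\rm Bose}-gN$ and the FES entropy from a mean field Hamiltonian, and checked the second virial coefficient against scattering theory. Their argument requires a temperature well above the transition. They asked whether exclusion statistics survives in the presence of a condensate.

Later work has mainly concerned the equation of state of the uniform gas. Ren [5] calculated it diagrammatically to order $g^2$ in the normal phase, and Ref. [6] compares it with FES near zero chemical potential. Rigorous results include the ground state energy [7,8], the leading interaction term of the free energy [9], and a second order upper bound at low temperature [10]. None of these determines the number of one-particle states. The spectral function has been studied by approximate renormalization group methods [11], and the low-lying spectrum is known rigorously in the Gross–Pitaevskii limit [12]. To our knowledge the counting rule itself has not been proved for a macroscopic planar Bose gas at any temperature.

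Here we prove it without a mean field approximation and without the restriction to the normal phase. With $\hbar=k_B=1$ and mass $1/2$, the Hamiltonian is

$$H=\sum_i h_i+\sum_{i<j}v(x_i-x_j),\qquad h=-\Delta+V .\tag{1}$$

The potential $v\ge0$ is radial, vanishes for $|x|>R$, and has scattering length $0<a\le R$. Unbounded potentials and hard cores are understood as monotone limits of bounded ones. We take the energy at which states are counted as our unit, and put

$$g=\frac{2}{\ln(1/a)} .\tag{2}$$

At momenta of order one, the low energy phase shift obeys $\cot\delta_0=-4/(\pi g)+O(1)$. Thus $g$ is the renormalized strength of the interaction $2\pi g\,\delta(x)$ of Refs. [3,4]. We do not need the Born condition $g\ln(1/R)\ll1$ used there.

For the trap we assume

$$V=U^2,\qquad U\ge0,\qquad |\nabla U|\le\kappa\le1,\qquad \Omega=\int e^{-U}dx<\infty .\tag{3}$$

This includes harmonic traps, and traps with a flat bottom of any area.

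Section II defines $d$ and states the result. Sections III and IV supply a two-body estimate and a bound on density fluctuations, and section V contains the proof. Section VI draws the thermodynamic consequences, and section VII discusses what remains open.

## II. Exclusion statistics

The density $n_g=\partial P_g/\partial\mu$ of an ideal planar FES gas at temperature $T=1/\beta$ is determined by [13]

$$4\pi n_g=-T\ln\left[1-e^{\beta(\mu-4\pi gn_g)}\right].\tag{4}$$

In mean field theory the bosons move in the one-body Hamiltonian $h+4\pi g\,n(x)$, where $n$ is the density [3,4]. Let us count its levels with a smooth cutoff $f$, as is customary when the Hilbert space is infinite dimensional [14]. The density of states is $1/4\pi$ per unit area, so to first order

$$d[f]\simeq d_0[f]-g\int f(V(x))\,n(x)\,dx,\qquad d_0[f]={\rm Tr}f(h).\tag{5}$$

If $f(V)=1$ throughout the cloud, this is $d=d_{\rm Bose}-gN$.

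The exact system has no one-body Hamiltonian, but its states can still be counted. A bosonic mode with occupation $n_k$ has weight $1+n_k$ for adding a particle and weight $n_k$ for removing one. The difference counts the mode once, whatever its occupation.

Let $u_k$ be real eigenfunctions of $h$, with eigenvalues $e_k$ and annihilation operators $\psi_k$. Put $\hat H=H-\mu\hat N$. We assume that $Z={\rm Tr}\,e^{-\beta\hat H}$ converges in a neighbourhood of $\mu$. This is automatic if $v$ has a positive lower bound near the origin. With $P_\Psi$ the Gibbs weight of the eigenstate $\Psi$, the addition and removal measures are

$$\begin{aligned}A_k^+&=\sum_{\Psi,\Psi'}P_\Psi\,|\langle\Psi'|\psi_k^*|\Psi\rangle|^2\,\delta(\omega-E_{\Psi'}+E_\Psi),\\ A_k^-&=e^{-\beta(\omega-\mu)}A_k^+ .\end{aligned}\tag{6}$$

Their masses are $1+n_k$ and $n_k=\langle\psi_k^*\psi_k\rangle$. Weight that is forbidden by a hard core is placed at $\omega=+\infty$. We define

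$$d[f]=\sum_k\int f(\omega)\,(dA_k^+-dA_k^-).\tag{7}$$

For any one-body Hamiltonian, including the mean field one, this is the usual count of levels.

We call $f$ admissible if $|f^{(j)}(\omega)|\le\min(1,e^{-3\omega})$ for $0\le j\le7$. Every smooth step that is constant at low energy and zero at high energy is admissible up to a factor. Let $N=\int n$, with $n$ now the exact density. With $\mu_+=\max(\mu,0)$, introduce the density scale

$$\nu=1+\frac{\mu_+}{g}+T\ln\Big(1+\frac{T}{g+|\mu|}\Big).\tag{8}$$

**Theorem.** *There is an absolute constant $c_0>0$, and for each $0<\alpha\le1$ a constant $C_\alpha$, with the following property. If $R\le c_0$, $g\nu\le c_0$ and $T\le\alpha/8$, then every admissible $f$ satisfies*

$$\Big|\,d[f]-d_0[f]+g\int f(V)\,n\,dx\Big|\le C_\alpha\,g\,(g\nu^2+R+\kappa)\,N_*,\qquad N_*=N\Big(\frac{\nu\Omega}{N}\Big)^{\alpha}.\tag{9}$$

The condition on $T$ only says that the cutoff lies above the thermal energy. The bound is uniform as $T\to0$, so it passes to the ground state by dominated convergence.

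For orientation, a degenerate gas in a large flat trap has $N\sim\nu\Omega$, and the relative error in $gN$ is then $O(g\nu^2+R+\kappa)$. The Berezinskii–Kosterlitz–Thouless transition is expected at $\mu\sim gT\ln(1/g)$ [15], where $\nu=O(\ln(1/g))$, well inside the allowed range. For a Thomas–Fermi cloud in a harmonic trap at $T=0$ and fixed $\nu$, the term $g\nu^2$ gives a relative error $O(g^{1-\alpha})$. The order $g^2$ in (9) cannot be improved, because a change of the unit of length changes (2) by that order.

The proof expands $f$ around each free level. It requires a combination of first moments of $A_k^\pm$ and a bound on their second moments. These involve imaginary time intervals of length at most two, where collisions are rare however large $\beta$ is. The rest of the time axis enters only through a bound on the density. Below, $C$ depends at most on $\alpha$ and on the order of any fixed moment being estimated.

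## III. Quantum mechanics of two particles

Let $p_t$ be the kernel of $e^{t\Delta}$, and let $\eta,\eta'$ be independent Brownian paths with this kernel. Their collision probability during a unit time, and the corresponding area, are

$$\zeta(\eta,\eta')=1-e^{-\int_0^1v(\eta_t-\eta_t')dt},\qquad S=\int\zeta(\eta,\eta'+x)\,dx .$$

For the relative motion write $P_t=p_{2t}$ and $K_t=e^{-t(-2\Delta+v)}$. Then $q=1-K_11$ is the mean of $\zeta$ as a function of the initial separation. With $\gamma=2\pi g$, we shall show that

$$\|q\|_1+\|q\|_2\le Cg,\qquad \mathbb E S^2\le Cg^2,\tag{10}$$

$$\iint\Big|P_1(x-y)-K_1(x,y)-\gamma\int_0^1P_{1-t}(x)P_t(y)\,dt\Big|\,dx\,dy\le Cg(g+R).\tag{11}$$

For hard discs, estimates of this kind go back to Spitzer's work on the Wiener sausage [16]. We need them uniformly in $v$. By monotone convergence it is enough to treat bounded $v$.

Let $\varphi>0$ solve $(-2\Delta+v)\varphi=0$, with $\varphi=\ln(|x|/a)/\ln(1/a)$ for $|x|\ge R$. The function $\tilde v=v\varphi$ has integral $\gamma$, and Newton's theorem gives

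$$1-\varphi=\frac1{4\pi}\ln\frac1{|\cdot|}*\tilde v .\tag{12}$$

The kernel of $(1-2\Delta)^{-1}$ is $1/4\pi$ times the Macdonald function of order zero at $|x|/\sqrt2$, and is therefore larger than $(4\pi)^{-1}\ln(1/|x|)$. Hence $y_0=(1-2\Delta)^{-1}\tilde v$ satisfies $y_0\ge1-\varphi$, and so $(1-2\Delta+v)y_0\ge v$. It follows that

$$q=\int_0^1K_tv\,dt\le e\,(1-2\Delta+v)^{-1}v\le e\,y_0 .$$

The resolvent kernel lies in $L^1\cap L^2$, which proves the first part of (10).

For the second part, put $r=\eta-\eta'$ and $E_x(t)=\exp[-\int_0^tv(r_s-x)ds]$. Then

$$S^2=2\iint dx\,dy\int_0^1[-dE_x(t)]\,[E_y(t)-E_y(1)].$$

Given the path up to time $t$, the last bracket has mean at most $q(r_t-y)$. Integrating over $y$ and then $x$ gives $\mathbb ES^2\le2\|q\|_1^2$.

To prove (11), consider

$$k_t(x,y)=P_t(x-y)-\int_0^t(P_{t-s}*\tilde v)(x)\,P_s(y)\,ds .$$

It satisfies $(\partial_t-2\Delta_x+v)k_t=v\rho_t$, where

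$$\begin{aligned}\rho_t={}&[P_t(x-y)-P_t(y)]+P_t(y)\Big[1-\varphi(x)-\int_0^t(P_s*\tilde v)(x)\,ds\Big]\\&+\int_0^t(P_{t-s}*\tilde v)(x)\,[P_t(y)-P_s(y)]\,ds .\end{aligned}$$

For $|x|\le R$ and $t\le1$ we estimate these three terms in $L^1(dy)$. The first is at most $CRt^{-1/2}$. The second is at most $C\gamma(1+\ln(1/t))$, by (12) and the elementary bound

$$\Big|\int_0^tP_s(x)\,ds-\frac1{4\pi}\ln\frac1{|x|}\Big|\le C\Big(1+\ln\frac1t\Big),\qquad |x|\le1 .$$

The third is at most $C\gamma$, because $\|P_t-P_s\|_1\le C(t-s)/t$. Duhamel's formula now gives

$$\|k_1-K_1\|_{L^1}\le C(g+R)\int_0^1\|K_{1-t}v\|_1\,t^{-1/2}dt\le 2C(g+R)\|q\|_1 .$$

In the last step we used that $\|K_{1-t}v\|_1=\int v\,K_{1-t}1$ increases with $t$, while $t^{-1/2}$ decreases. Finally $\|P_s*\tilde v-\gamma P_s\|_1\le C\gamma Rs^{-1/2}$, and (11) follows.

## IV. Bounds on the density

For a function $\Phi$ of $X=(x_1,\dots,x_m)$, let $\psi(\Phi)=\int\Phi(X)\psi(x_1)\cdots\psi(x_m)\,dX$. For $0\le\theta<\beta$ define

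$$\Gamma_m^\theta(\Phi,\Phi')=Z^{-1}{\rm Tr}\big[e^{-(\beta-\theta)\hat H}\psi(\Phi)^*e^{-\theta\hat H}\psi(\Phi')\big],$$

with kernel $\Gamma_m^\theta(X,Y)\ge0$. We shall find a function $\varrho\ge0$ such that, for $1\le m\le3$ and $\theta=1,2$,

$$\Gamma_m^\theta(X,Y)\le C\nu^{m-1}[\varrho(x_1)+\varrho(y_1)],\qquad \sup_y\int\varrho(x+y)\,e^{-U(x)}dx\le N_* .\tag{13}$$

For $\mu>0$, comparison with the ideal gas gives no such bound, and the repulsion has to be used.

We rely on three standard facts. First, $\Gamma_m^\theta$ is a positive semidefinite form whose diagonal is log-convex in $\theta$. With $A=\psi(\Phi)$ this gives

$$\Gamma_m^\theta(\Phi,\Phi)\le\langle A^*A\rangle^{1-\theta/\beta}\langle AA^*\rangle^{\theta/\beta}\le\langle AA^*\rangle .\tag{14}$$

Second, antinormally ordered expectations are moments of the Husimi probability measure, so they obey Hölder's inequality.

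Third, in Ginibre's representation [17], $\Gamma_m^\theta(X,Y)$ is a sum over $m$ open paths from $X$ to a permutation of $Y$, in a gas of closed loops. The open paths have durations $k\beta-\theta$, $k\ge1$, and carry a factor $e^{\mu}$ per unit time. Pieces of paths interact at times that are equal modulo $\beta$. Omitting any interaction, or $V$, increases the weight.

This representation allows us to shorten the paths. Fix $s>0$. Make the paths of duration at most $2s$ free. From each of the others, detach the first and last pieces of duration $s$. What remains is again a function $\Gamma$, with $\theta'=\theta+2s$ modulo $\beta$.

Write $p_\tau^x=p_\tau(\cdot-x)$ and $p_\tau^X=\bigotimes_ip_\tau^{x_i}$. There are $\binom ml^2l!\le m^{2l}/l!$ ways to choose and connect the ends of $l$ short paths. Thus, with $j=m-l$,

$$\langle\psi(p_\tau^x)^{*m}\psi(p_\tau^x)^m\rangle\le\sum_{l=0}^m\frac{m^{2l}G^l}{l!}\,e^{2s\mu j}\,\Gamma_j^{\theta'}(\Phi_j,\Phi_j),\qquad G=\sum_{0<k\beta\le2s}\frac{e^{\mu k\beta}}{4\pi(2\tau+k\beta)} .\tag{15}$$

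Here $\Phi_j$ is $(p_\tau^x)^{\otimes j}$ propagated along the detached pieces. We may retain any interactions among the first pieces, together with the time reversed interactions among the last pieces.

### A. Suppression of crowded paths

Let $2\le t\le1/g$, $b=\min(\beta,t)$ and $L=\lfloor t/b\rfloor$. Take $j$ independent Brownian paths of duration $t$, started with density $p_t^x$. Let $\Pi_j$ be the mean of their mutual Boltzmann factor, with times identified modulo $\beta$. We claim that, for an absolute constant $0<c_1\le1$,

$$\Pi_j\le e^{-c_1j}\qquad\text{if } j\ge1+\frac1{gL}.\tag{16}$$

Keep only the interactions between the strands $[(i-\frac12)b,\,ib]$, $1\le i\le L$, of different paths. All these strands are simultaneous modulo $\beta$. Given the paths, let each pair of strands collide independently, with probability equal to one minus its Boltzmann factor. Let $Y_{12}$ be the number of collisions between paths 1 and 2.

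Equations (10) and (11) apply to the strands after rescaling, which replaces $g$ by a number between $g/2$ and $g$. Their collision area therefore has second moment at most $C(gb)^2$. For small $c_0$, initial separations below $\sqrt{b/2}$ contribute at least $cgb$ to its mean. The initial separation of two strands is a centred Gaussian with variance of order $t$. Hence $cgL\le\mathbb EY_{12}\le CgL$.

Now condition on the increments inside all strands. The initial separations of two distinct pairs $(i,i')$ and $(l,l')$ then have a joint density bounded by

$$\frac{C}{tb\,(|i-l|+|i'-l'|)} .$$

The factor $1/t$ comes from the starting points, and the rest from the unused intervals between strands. Summing over pairs gives $\mathbb EY_{12}^2\le C(gL+g^2L^2)\le CgL$. By Cauchy–Schwarz, $\mathbb P(Y_{12}>0)\ge cgL$. Integration over the starting points of paths 2 and 3 likewise gives $\mathbb EY_{12}Y_{13}\le C(gL)^2$.

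We now use Janson's form of Suen's inequality [18]. Suppose finitely many indicators $I_A$ are labelled by the vertices of a graph, and disjoint families with no edge between them are independent. Put $u=\sum_A\mathbb EI_A$, $u'=\sum_{\rm edges}\mathbb EI_AI_B$ and $u''=\max_A\sum_{B\sim A}\mathbb EI_B$. Then

$$\mathbb P(\text{all }I_A=0)\le\exp\Big[-\min\Big(\frac{u^2}{8u'},\frac{u}{6u''},\frac u2\Big)\Big].$$

Apply this to the events $Y_{rs}>0$, joining two pairs of paths if they share a path. By the preceding bounds, each entry of the minimum is at least a constant times $j$. This proves (16).

### B. Moments at the healing length

Choose $t=c_1/(4g\nu)$. For small $c_0$ we have $2\le t\le1/g$, and also $4t\mu\le c_1$. The number operator of the mode $p_t^x$ is $\mathcal N=8\pi t\,\psi(p_t^x)^*\psi(p_t^x)$. Define

$$\Lambda_m=\sup_x\langle(\mathcal N+1)\cdots(\mathcal N+m)\rangle^{1/m}.$$

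These numbers are finite, and by Hölder's inequality they increase with $m$.

Let $m\ge2+2/(gL)$, and use (15) with $\tau=t$ and $s=2t$. Retain the mutual interactions on the outer halves of the detached pieces, and make the inner halves free. Then $\Phi_j$ is a positive superposition of the functions $p_t^X$, with total mass $\Pi_j$. By (14) and Hölder's inequality,

$$(8\pi t)^j\,\Gamma_j^{\theta'}(\Phi_j,\Phi_j)\le\Pi_j^2\Lambda_m^j .$$

Using (16) for $j\ge m/2$ and $\Pi_j\le1$ otherwise, we have $e^{4t\mu j}\Pi_j^2\le e^{-c_1m+3c_1l}$. Also $8\pi tG\le CL$. Thus, with $C$ independent of $m$,

$$\langle\mathcal N(\mathcal N-1)\cdots(\mathcal N-m+1)\rangle\le\Lambda_m^m\exp\big(-c_1m+Cm^2L/\Lambda_m\big).$$

There is an absolute constant $B$ such that, for $\mathcal N\ge Bm$, the rising factorial is at most $e^{c_1m/4}$ times the falling one. Therefore

$$\Lambda_m^m\le[(B+1)m]^m+\Lambda_m^m\exp\big(-\tfrac34c_1m+Cm^2L/\Lambda_m\big).$$

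If $\Lambda_m\ge4CmL/c_1$, the exponential is at most $e^{-c_1/2}$ and the last term can be absorbed on the left. In either case $\Lambda_m\le C'mL$. Taking the smallest allowed $m\ge p$, we obtain

$$\Lambda_p\le C_p/g\qquad\text{for every fixed }p.\tag{17}$$

### C. Pointwise bounds

Use (15) again, with $\tau=1$, $s=t-1$ and free detached pieces. Then $\Phi_j=(p_t^x)^{\otimes j}$, and

$$G\le CT\sum_{k\ge1}k^{-1}e^{-k\beta(g+|\mu|)}\le C\nu .$$

Together with (14) and (17) this gives

$$\langle\psi(p_1^x)^{*p}\psi(p_1^x)^p\rangle\le C_p\Big(G+\frac1{gt}\Big)^p\le C_p\nu^p .$$

By antinormal ordering and Hölder's inequality, any product of $2p$ operators $\psi(p_1^{x_i})$ or their adjoints then has expectation at most $C_p\nu^p$ in absolute value.

Put $\tilde n(x)=\langle\psi(p_1^x)^*\psi(p_1^x)\rangle$, so that $\tilde n\le C\nu$ and $\int\tilde n\le N$. Write $A=\psi(p_1^X)=A'A_1$ with $A_1=\psi(p_1^{x_1})$. Hölder's inequality for the spectral measure of $A'^*A'$ gives

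$$\langle A^*A\rangle\le\tilde n(x_1)^{1-1/p}\langle A_1^*(A'^*A')^pA_1\rangle^{1/p}\le C_p\,\nu^m\,[\tilde n(x_1)/\nu]^{1-1/p}.\tag{18}$$

Finally, shorten the paths of $\Gamma_m^\theta(X,Y)$ with $s=1$. Since $\beta\ge8$ and $\theta\le2$, there are no short paths, and

$$\Gamma_m^\theta(X,Y)\le e^{2m\mu}\,\Gamma_m^{\theta+2}(p_1^X,p_1^Y).$$

Apply Cauchy–Schwarz, (14), and (18) with $p\ge2/\alpha$. Because $(\theta+2)/\beta\le\alpha/2$, we obtain the first part of (13) with $\varrho=\tilde n^{1-\alpha}\nu^\alpha$. The second part is Hölder's inequality.

## V. Beyond mean field theory: Counting the states

### A. Reduction to moments

Put $w(\omega)=-e^\omega f'(\omega)$. As a function of $e^{-\omega}\in[0,\infty)$, $f$ has a bounded second derivative. Hence

$$f(\omega)=f(e_k)+w(e_k)(e^{-\omega}-e^{-e_k})+O\big((e^{-\omega}-e^{-e_k})^2\big).$$

We also have

$$f(\omega)=f(e_k)+f'(e_k)(e^{\omega-e_k}-1)+O\big((e^{\omega-e_k}-1)^2\big).$$

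This follows from Taylor's theorem when $|e^{\omega-e_k}-1|\le1/2$, and from the boundedness of $f$ and $f'$ otherwise. Using the first formula for $A_k^+$ and the second for $A_k^-$, we find

$$\Big|d[f]-d_0[f]-\sum_kw(e_k)D_k\Big|\le C(M^++M^-),\tag{19}$$

where

$$D_k=\int e^{-\omega}dA_k^+-e^{-e_k}(1+2n_k)+e^{-2e_k}\int e^{\omega}dA_k^-,$$

$$M^+=\sum_k\int(e^{-\omega}-e^{-e_k})^2dA_k^+,\qquad M^-=\sum_k\int(e^{\omega-e_k}-1)^2dA_k^- .$$

### B. Clusters with two collisions

Let $dW$ be the measure on paths of duration $\theta=1$ or $2$, with both ends integrated and the weight $e^{-\int V}$ included. Let $[F]$ be the operator obtained by inserting a functional $F$ of the particle paths $\sigma_j$ in the Feynman–Kac kernel of $e^{-\theta\hat H}$. We write

$$\langle\!\langle F\rangle\!\rangle_{x,y}=Z^{-1}{\rm Tr}\big(e^{-(\beta-\theta)\hat H}\psi^*(x)[F]\psi(y)\big),$$

and omit the subscripts when the two field operators are absent. The probability that an additional path collides during a unit interval is

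$$\xi(\eta)=1-\prod_j[1-\zeta(\eta,\sigma_j)]\le\sum_j\zeta(\eta,\sigma_j).$$

The Feynman–Kac formula gives

$$e^{-\hat H}\psi_k^*=e^\mu\int dW(\eta)\,u_k(\eta_0)\,\psi^*(\eta_1)\,[1-\xi(\eta)],\tag{20}$$

$$\Big[\sum_jF(\sigma_j)\Big]=e^\mu\int dW(\eta)\,F(\eta)\,\psi^*(\eta_1)\,[1-\xi(\eta)]\,\psi(\eta_0).\tag{21}$$

In the same way, a sum over $r$ distinct paths can be extracted from the bracket on either time interval. For a nonnegative summand we may omit their interactions. They then become $r$ integrations $e^{\theta\mu}dW$, and $\Gamma_m^\theta$ is replaced by $\Gamma_{m+r}^\theta$. Positive powers of $e^\mu$ are harmless, since $\mu\le c_0$.

The resulting integrals run over a few paths, with a factor $\Gamma_m^\theta$, $1\le m\le3$, evaluated at some of their ends. We always integrate first over a common translation of all the paths. On one path we use Jensen's inequality,

$$e^{-\int_0^\theta V(\eta_t)dt}\le C\int_0^\theta e^{-U(\eta_t)}dt,$$

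and on the others we omit $V$. By (13), the translation integral is at most $C\nu^{m-1}N_*$, whatever the shapes of the paths. In particular, (21) gives $N\le CN_*$.

If the integrand contains two factors $\zeta$, the remaining integral is $O(g^2)$ in each of the following cases.

1. The two factors connect three paths. Integration over the two relative positions gives two areas $S$, and (10) applies.
2. They connect the same two paths in consecutive unit intervals. The Markov property at the intermediate time gives $\|q\|_2^2$.
3. They form two separate pairs, joined by a delta function or an integrable function of the difference of two ends. The integral is at most $C\|q\|_1^2$.

In cases 1 and 2 there may also be a delta function equating an initial point with a final point. It fixes the displacement of the centre of mass of the cluster. This displacement is independent of the relative paths and has a bounded density, so it costs only a constant. Every cluster of these types is therefore

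$$O(g^2\nu^2N_*).\tag{22}$$

### C. The second moments

By (20),

$$B_k\equiv e^{-\mu}e^{-\hat H}\psi_k^*-e^{-e_k}\psi_k^*e^{-\hat H}=-\int dW(\eta)\,u_k(\eta_0)\,\psi^*(\eta_1)\,[\xi(\eta)].$$

Inserting eigenstates shows that

$$M^+=Z^{-1}\sum_k{\rm Tr}\,e^{-(\beta-2)\hat H}B_k^*B_k,\qquad M^-=e^{2\mu}Z^{-1}\sum_k{\rm Tr}\,e^{-(\beta-2)\hat H}B_kB_k^* .$$

Let subscripts 1 and 2 on $\xi$ and $\zeta$ refer to the intervals $[0,1]$ and $[1,2]$. In $M^-$, completeness of the $u_k$ joins the two additional paths into one:

$$M^-=e^{2\mu}\int dW(\eta)\,\langle\!\langle\xi_1(\eta)\xi_2(\eta)\rangle\!\rangle_{\eta_2,\eta_0}.$$

In $M^+$ we commute the two field operators at time 1. The commutator closes the additional paths into a loop. In the normally ordered term, each field operator is attached to a particle path. We extract these two paths as in (20) and omit their Boltzmann factors. The result is

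$$\begin{aligned}M^+\le{}&\int dW(\eta)\,\delta(\eta_0-\eta_2)\,\langle\!\langle\xi_1(\eta)\xi_2(\eta)\rangle\!\rangle\\&+e^{2\mu}\iint dW(\eta)dW(\eta')\,\delta(\eta_0-\eta_2')\,\langle\!\langle\{\zeta_1(\eta,\eta')+\xi_1(\eta)\}\{\zeta_2(\eta,\eta')+\xi_2(\eta')\}\rangle\!\rangle_{\eta_2,\eta_0'} .\end{aligned}$$

Bound each $\xi$ by a sum over collision partners, separate equal from distinct partners, and extract them. Every term is then of type 1, 2 or 3, with $m\le3$. Hence

$$M^++M^-\le Cg^2\nu^2N_* .\tag{23}$$

### D. Kernels of the one-body Hamiltonian

Suppose that $|F^{(j)}(\omega)|\le Ce^{-2\omega}$ for $\omega\ge-1$ and $j\le6$. This holds for $F=w$ and $F=f'$. We need the bounds

$$|F(h)(x,y)|\le J(x-y),\qquad \Big|F(h)(x,x)-\frac1{4\pi}\int_{V(x)}^\infty F\,d\omega\Big|\le C\kappa,\tag{24}$$

with $\|J\|_1+\|J\|_\infty\le C$.

For $\omega\ge0$, Fourier inversion gives $F(\omega)=\int c(t)e^{-(1+it)\omega}dt$ with $|c(t)|\le C(1+|t|)^{-6}$. For a real vector $\lambda$, completing the square in the quadratic form gives the standard estimate

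$$\|e^{\lambda\cdot x}e^{-zh}e^{-\lambda\cdot x}\|\le\exp\big(|\lambda|^2|z|^2/{\rm Re}\,z\big).$$

Take $z=\frac12+it$ and $|\lambda|=(1+|t|)^{-1}$, and multiply on each side by $e^{-h/4}$, whose kernel is at most $p_{1/4}$. This yields $|e^{-(1+it)h}(x,y)|\le Ce^{-|x-y|/(1+|t|)}$, and hence the first bound.

For the second, put $z=1+it$ and compare $h$ with $h_x=-\Delta+V(x)$, where $x$ is fixed. By (3), $|V(y)-V(x)|\le\kappa|x-y|(2U(x)+|x-y|)$. The explicit Gaussian kernel of $e^{-szh_x}$ then gives, for $0<s\le1$,

$$\|(V-V(x))e^{-szh_x}\delta_x\|_2\le C\kappa|z|^2s^{-1/2}.$$

Also $\|e^{-szh}\delta_x\|_2\le Cs^{-1/2}$. Duhamel's formula gives $|e^{-zh}(x,x)-e^{-zV(x)}/4\pi z|\le C\kappa|z|^3$. Integration against $c(t)$ completes the proof of (24).

### E. The first moment

Insert (20) in $\int e^{-\omega}dA_k^+$ and commute the field operators. With $\xi=\xi(\eta)$, $\xi'=\xi(\eta')$ and $\zeta=\zeta(\eta,\eta')$, one finds

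$$\int e^{-\omega}dA_k^+=e^{-e_k}-\int dW(\eta)\,u_k(\eta_0)u_k(\eta_1)\langle\!\langle\xi\rangle\!\rangle+\mathcal X_k\big((1-\zeta)(1-\xi)(1-\xi')\big),$$

where the exchange functional is

$$\mathcal X_k(F)=e^\mu\iint dW(\eta)dW(\eta')\,u_k(\eta_0)u_k(\eta_1')\,\langle\!\langle F\rangle\!\rangle_{\eta_1,\eta_0'} .$$

Equation (20) and its adjoint also give

$$\mathcal X_k(1-\xi)=\mathcal X_k(1-\xi')=e^{-e_k}n_k,\qquad \mathcal X_k(1)=e^{-2e_k}\int e^\omega dA_k^- .$$

These are the remaining terms of $D_k$, so that

$$D_k=-\int dW(\eta)\,u_k(\eta_0)u_k(\eta_1)\langle\!\langle\xi\rangle\!\rangle+\mathcal X_k\big(\xi\xi'-\zeta(1-\xi)(1-\xi')\big).\tag{25}$$

This identity is exact. The exchange terms with a single factor $\xi$ or $\xi'$, which depend on the pair correlations and hence on the phase of the gas, have cancelled.

Multiply (25) by $w(e_k)$ and sum, and write $w(x,y)$ for the kernel of $w(h)$. In the direct term use (21) and

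$$0\le\sum_j\zeta(\eta,\sigma_j)-\xi\le\sum_{i<j}\zeta(\eta,\sigma_i)\zeta(\eta,\sigma_j).$$

In the exchange term, the argument of $\mathcal X_k$ differs from $-\zeta$ by at most $\xi\xi'+\zeta(\xi+\xi')$. By (24), all terms with two collisions are bounded by clusters of type 1 or 3. With $\Gamma=\Gamma_1^1$, we are left with

$$\sum_kw(e_k)D_k=-I+O(g^2\nu^2N_*),\tag{26}$$

$$I=e^\mu\iint dW(\eta)dW(\eta')\,\zeta\,\big[w(\eta_0,\eta_1)\Gamma(\eta_1',\eta_0')+w(\eta_0,\eta_1')\Gamma(\eta_1,\eta_0')\big].$$

We next replace $\zeta$ by $\gamma\int_0^1\delta(\eta_t-\eta_t')dt$. Let $r=\sup_t|\eta_t-\eta_0|$. The root mean square of $U(\eta_t)$ differs from $U(\eta_0)$ by at most $\kappa r$, so

$$\big|e^{-\int_0^1V(\eta_t)dt}-e^{-V(\eta_0)}\big|\le C\kappa\,e^{2r}e^{-U(\eta_0)} .$$

Since $\mathbb E(Se^{2r})\le Cg$ by (10), freezing the trap at the initial points costs $O(g\kappa N_*)$. The factor multiplying $\zeta$ then depends only on the ends of the paths. By (11) and (13), the replacement of $\zeta$ costs $O(g(g+R)N_*)$. Restoring the trap costs another $O(g\kappa N_*)$.

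When the two paths meet at time $t$, interchanging their later parts preserves the measure. The two terms of $I$ thus become equal. Since $w(h)e^{-h}=-f'(h)$,

$$I=-2\gamma\int_0^1dt\int f'(h)(x,x)\,n_t(x)\,dx+O\big(g(g+R+\kappa)N_*\big),$$

where $n_t(x)=e^\mu\int dW(\eta)\,\delta(\eta_t-x)\,\Gamma(\eta_1,\eta_0)$.

By (21), the exact density $n(x)$ is given by the same expression with $1-\xi$ inserted. The difference contains one collision, so $\|n_t-n\|_1\le Cg\nu N_*$. By (24), $f'(h)(x,x)=-f(V(x))/4\pi+O(\kappa)$. Since $2\gamma/4\pi=g$,

$$I=g\int f(V)\,n\,dx+O\big(g(g\nu+R+\kappa)N_*\big).\tag{27}$$

Equations (19), (23), (26) and (27) prove the theorem.

## VI. Thermodynamics

Let $f_B(\omega)=(e^{\beta(\omega-\mu)}-1)^{-1}$. For a smooth $F$ supported above $\mu$, Eq. (6) gives

$$\sum_k\int F\,dA_k^-=d[Ff_B].\tag{28}$$

The theorem therefore also determines how the particles are distributed over energies a fixed distance above $\mu$. To the accuracy of (9), they occupy the levels (5) with Bose weights, in the superfluid as well as in the normal gas. This is the distribution that Refs. [3,4] rewrite, in terms of pseudo-energies, as an ideal FES distribution.

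In the normal phase, (28) also fixes the equation of state in the trap. Fix $0<T\le1/16$ and $\mu_0<0$, and let $Z_0$ be the partition function of ideal bosons in the same trap. For small $g$ and $R$, and all $\mu\le\mu_0$, we claim that

$$T\ln\frac Z{Z_0}=\int\big[P_g(\mu-V)-P_0(\mu-V)\big]dx+O\big(g(g+R+\kappa)\Omega\big),\tag{29}$$

with a constant depending on $T$ and $\mu_0$.

Take $\alpha=1/2$ and note that $\nu$ is bounded. Omitting all interactions of the open path gives $n(x)\le f_B(h)(x,x)$. Hence $N\le N_0={\rm Tr}f_B(h)$ and $N_*\le Ce^{\beta\mu/2}\Omega$.

Choose $F=0$ below $3\mu_0/4$ and $F=1$ above $\mu_0/2$. Since $e_k\ge0$, the left side of (28) is $N+O(M^-)$. Equations (9) and (23) then give

$$N-N_0=-g\int f_B(V)\,n\,dx+O\big(g(g+R+\kappa)N_*\big).$$

In particular, $\int|n-f_B(h)(x,x)|\,dx=N_0-N=O(gN_*)$. Together with (24), this allows us to replace $n$ by the ideal Bose density $n_0(\mu-V)$, at a cost $O(g(g+\kappa)e^{\beta\mu/2}\Omega)$.

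On the other hand, expanding (4) at the local chemical potential $\mu-V$ gives

$$n_g-n_0=-gf_B(V)\,n_0+O(g^2e^{\beta(\mu-V)}).$$

Integration over $\mu$ from $-\infty$ proves (29). For a uniform gas, the first order term agrees with Refs. [5,9].

At $T=0$ the two meanings of $g$ separate. Equation (4) gives the energy density $2\pi gn^2$. The true energy density at fixed $n$ is $4\pi n^2/|\ln na^2|\simeq\pi gn^2$ to leading order [7]. The equation of state thus suggests the parameter $g/2$, while by (9) each particle still excludes $g$ states.

## VII. Discussion

The counting rule of Refs. [3,4] is a property of the exact dilute gas. It requires neither a mean field approximation nor a temperature above the transition. The reason is the cancellation in (25): pair correlations enter the addition and removal spectra at first order, but drop out of their difference.

This answers the question about the condensed phase as far as state counting is concerned. Haldane's rule survives with an unchanged parameter. The equivalence to an *ideal* FES gas with that parameter holds in the normal phase, in the sense of (29), and fails in the ground state.

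Our count is summed over the trap and uses a cutoff that is smooth on the chosen energy scale. It does not resolve the phonon region, within about $gn$ of the chemical potential. A sharp cutoff with error $o(gN)$ would require finer information on line shapes than (23) provides. We have also started from a strictly planar potential. Carrying out the argument directly for a three-dimensional gas in a tight transverse trap remains open.
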